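# Local effective coefficients for arbitrary media, with an algebraic rate

Claude

*Autonomous unpublished manuscript*

## Introduction

Waurick's thesis [20] studies how the solution operator of an evolutionary equation depends on its coefficients. For strongly heterogeneous media the relevant topology is that of $G$- or $H$-convergence [17, 19]. Its practical purpose is to replace a medium that is too fine for computation by a simpler one with almost the same solutions. The results of [20] on this topology are qualitative, and its last section leaves convergence rates and moduli of continuity to future research.

The basic quantitative question is the following.

> Let $a$ be an arbitrary bounded, uniformly elliptic coefficient. How well can $a$ be imitated by a coefficient that is constant on the cells of a grid of width $h$?

For periodic and for suitably mixing random media, homogenization theory gives algebraic rates. An arbitrary coefficient, however, may oscillate on all scales at once, so that there is no gap between scales at which to homogenize. The general methods with algebraic error bounds therefore give up the form of the equation and use adapted basis functions or integral operators.

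We show that the form of the equation can be kept. For every $a$ and every $h$ there is a piecewise constant $a_h$, with almost the same ellipticity bounds, whose solution operators are within $Ch^\gamma$ of those of $a$. The constants $C$ and $\gamma>0$ do not depend on $a$. No periodicity, stationarity, regularity or separation of scales is assumed, and the dimension is arbitrary. One and the same $a_h$ serves for the heat equation, the wave equation and Maxwell's equations. For the heat equation, $a$ may also depend on time in a merely measurable way.

The proof does not try to make the error small in each cell. We replace the cells one after another and require only that each replacement does not add, to first order, to the error made so far. This is a single scalar inequality. It is solved by a recursion: either the inequality is sensitive to the coefficient and can be satisfied at a bounded resolution, or it is insensitive and passing to subcubes halves what is at stake.

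Section 1 states the results. Sections 2 and 3 contain preparations, Section 4 the recursion, and Section 5 the replacement procedure. Section 6 treats evolutionary equations. Earlier work is discussed in Section 7.

### Some Remarks on the Notation

We treat two cases together.

- In the *stationary case* the variable is $x\in\mathbb R^d$. We put $\partial_t:=0$ and $n:=d$. A *cube of side* $\ell$ is a translate of $[0,\ell)^d$.
- In the *parabolic case* the variable is $(t,x)\in\mathbb R^{1+d}$. We put $n:=d+2$. A cube of side $\ell$ is a translate of $[0,\ell^2)\times[0,\ell)^d$.

In both cases $\nabla$, div and curl act on $x$ only. A cube $Q$ of side $\ell$ splits into $2^{jn}$ *subcubes of level* $j$, of side $2^{-j}\ell$, and $P_j$ denotes averaging over these. The box $\lambda Q$ is concentric with $Q$ and has all edges multiplied by $\lambda$. The *$h$-grid* is the standard tiling by cubes of side $h$. The torus $\mathbb T$ is the unit cube with opposite faces identified.

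We write $\|\cdot\|_D$ for the norm of $L^2(D)$ and $\langle f\rangle_D$ for the mean over $D$. Matrices carry the Frobenius norm $|\cdot|$ and scalar product "$:$". Fields are real unless stated otherwise.

## 1 The Main Results

*the classes $\mathsf M$ and $\mathsf M_0$ · the distance $\delta$ · Theorem 1.3 · Theorem 1.4*

For $0<\alpha\le\beta$ let $\mathsf M(\alpha,\beta)$ be the set of real $d\times d$ matrices $b$ with
$$b\xi\cdot\xi\ge\alpha|\xi|^2,\qquad b\xi\cdot\xi\ge\beta^{-1}|b\xi|^2\qquad(\xi\in\mathbb R^d).$$
This set is invariant under transposition. For symmetric $b$ the conditions say that $\alpha\le b\le\beta$.

**Hypothesis 1.1.** Let $0<\alpha_0<\alpha\le\beta<\beta_0$, and put $\mathsf M:=\mathsf M(\alpha,\beta)$ and $\mathsf M_0:=\mathsf M(\alpha_0,\beta_0)$. △

This hypothesis is in force throughout. A *coefficient* is a measurable map into $\mathsf M_0$. Constants $C$ depend only on $d,\alpha_0,\alpha,\beta,\beta_0$, unless stated otherwise.

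**Definition 1.2.** Let $b$ be a coefficient and $X$ a vector field on an open set $D$. In the stationary case put
$$\|X\|_{b,D}^2:=\|X\|_D^2+\|\operatorname{curl}X\|_D^2+\|\operatorname{div}bX\|_D^2 ,$$
where $\operatorname{curl}X=(\partial_iX_j-\partial_jX_i)_{i<j}$. In the parabolic case put
$$\|X\|_{b,D}^2:=\inf\big\{\|u\|_D^2+\|X\|_D^2+\|\partial_tu-\operatorname{div}bX\|_D^2;\ \nabla u=X\big\}.$$
Define $\|X\|'_{b,D}$ in the same way with $b^T$ and $-\partial_t$ in place of $b$ and $\partial_t$. We omit $D$ if it is the whole space. The *distance* of two coefficients is
$$\delta(a,b):=\sup\Big\{\Big|\int(b-a)X\cdot Y\Big|;\ \|X\|_b\le1,\ \|Y\|'_a\le1\Big\}.\qquad\triangle$$

**Theorem 1.3.** *There are $C,\gamma>0$ with the following property. For every coefficient $a$ with values in $\mathsf M$ and every $h\in\{2^{-j};j\in\mathbb N\}$ there is a coefficient $a_h$, with values in $\mathsf M_0$ and constant on each cube of the $h$-grid, such that*
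$$\delta(a,a_h)\le Ch^\gamma .$$
*On each cube of the unit grid, $a_h$ depends only on the values of $a$ in that cube. In the stationary case, $a_h$ can be chosen symmetric if $a$ is symmetric.*

The next theorem shows that $\delta$ controls the solution operators. As in [20], let $L^2_\nu$ be the $L^2$-space on the time line with measure $e^{-2\nu t}dt$, with values in the spatial $L^2$-space. We write $L_b:=-\operatorname{div}b\nabla$.

**Theorem 1.4.** *The following estimates hold for all coefficients. Norms of operators containing $\partial_t$ are taken in $L(L^2_\nu)$, and the bounds are uniform in $\nu\ge1$.*

*(a) For time-dependent $a,b$ on $\mathbb R^{1+d}$, with $\delta$ as in the parabolic case,*
$$\|(\partial_t+L_a)^{-1}-(\partial_t+L_b)^{-1}\|\le C\delta(a,b).$$

*(b) Let $a,b$ be time-independent. Let $\Omega$ be $\mathbb R^d$, or a bounded Lipschitz domain with Dirichlet or Neumann conditions. There are $C,\sigma>0$, depending also on $\Omega$, such that*
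$$\|(1+L_a)^{-1}-(1+L_b)^{-1}\|_{L(L^2(\Omega))}+\|(\partial_t+L_a)^{-1}-(\partial_t+L_b)^{-1}\|\le C\delta(a,b)^\sigma .$$
*If $a$ and $b$ are symmetric, then also*
$$\|(\partial_t^2+L_a)^{-1}-(\partial_t^2+L_b)^{-1}\|\le C\delta(a,b)^{\sigma/3}.$$

*(c) For symmetric coefficients $\varepsilon,\mu$ on $\mathbb R^3$ let*
$$\mathcal S_{\varepsilon,\mu}:=\left(\partial_t\begin{pmatrix}\varepsilon&0\\0&\mu\end{pmatrix}+\begin{pmatrix}0&-\operatorname{curl}\\ \operatorname{curl}&0\end{pmatrix}\right)^{-1},$$
*and let $\Pi_0$ be the orthogonal projection onto pairs of divergence-free fields. Then*
$$\|\Pi_0(\mathcal S_{\varepsilon,\mu}-\mathcal S_{\tilde\varepsilon,\tilde\mu})\Pi_0\,\partial_t^{-1}\|\le C\big(\delta(\varepsilon,\tilde\varepsilon)+\delta(\mu,\tilde\mu)\big)^{1/3}.$$

Hence each of these operator differences is bounded by a power of $h$ if the second medium is obtained from the first by Theorem 1.3.

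**Remark 1.5.** No rate better than $h$ is possible. In the stationary case with $d=1$, let $1/a=1+\frac12\sin(2\pi x/h)$, and let $b$ be any coefficient that is constant on the cubes of the $h$-grid. Fix $0\neq\phi\in C_c^\infty(\mathbb R)$ and put $X=\phi/b$ and $Y=\phi\sin(2\pi x/h)/a$. Then $\|X\|_b\le C$ and $\|Y\|_a'\le C/h$, while $\int(b-a)XY\to\frac14\int\phi^2$ as $h\to0$. ⋄

The last assertion of Theorem 1.3 will be called the *symmetric case*. In it, $\mathsf M$ and $\mathsf M_0$ are restricted to symmetric matrices throughout the proof.

## 2 Fields on the Torus

*forward and backward pairs · Meyers' estimate · the form $B_b$ · cell matrices*

Two $L^2$ vector fields $(E,J)$ on a box or a torus form a *forward pair* if $E=\nabla u$ and $\partial_tu=\operatorname{div}J$ for some $u\in L^2$. They form a *backward pair* if this holds with $-\partial_t$. In the stationary case the two notions agree. On a box, constant fields form pairs of both kinds.

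For a pair on a cube $Q$ of side $\ell$ we have Poincaré's inequality
$$\|u-P_ku\|_Q\le C2^{-k}\ell\,\|(E,J)\|_Q\qquad(k\ge0).\tag{2.1}$$
It follows on each subcube from the spatial Poincaré inequality and from testing the equation with a bump function in $x$. The case $k=0$ holds on $3Q$ as well.

On a torus, Fourier series show that a forward pair $(E,J)$ and a backward pair $(E',J')$ satisfy
$$\int E\cdot J=0,\qquad \int J\cdot E'=\int E\cdot J'.\tag{2.2}$$

Let $\omega$ and $\xi$ be the frequencies in time and space, with $\omega=0$ in the stationary case. On $\mathbb T$ put
$$\|g\|_*^2:=\sum(1+|\xi|^2+|\omega|)\,|\hat g(\omega,\xi)|^2 .$$
The ordinary and the fractional Poincaré inequality give
$$\|g-P_jg\|_{\mathbb T}\le C2^{-j}\|g\|_*.\tag{2.3}$$

**Lemma 2.1** (Meyers [16]). *There is $p>2$ such that the following holds for $q\in\{2,p\}$. For every coefficient $b$ on $\mathbb T$ and every source $g=(g_1,g_2)\in L^q(\mathbb T)^{2d}$ there is exactly one field $E=:E_b(g)$ such that $(E-g_1,\,bE-g_2)$ is a forward pair on $\mathbb T$. Moreover,*
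$$\|E\|_{L^q}\le C\|g\|_{L^q},\qquad \|g\|_{L^p}\le C\|g\|_*.$$

*Proof.* Let $\Gamma$ be the Fourier multiplier with symbol $\beta_0\,\xi\otimes\xi/(i\omega+\beta_0|\xi|^2)$, read as $0$ for $\xi=0$. The condition on $E$ is equivalent to
$$E=g_1+\Gamma\big((1-b/\beta_0)E-g_1+g_2/\beta_0\big).$$
The matrices $1-b/\beta_0$ have operator norm at most $(1-\alpha_0/\beta_0)^{1/2}<1$. The operator $\Gamma$ is a contraction on $L^2$, and it is bounded on $L^4$ by the Marcinkiewicz theorem. By interpolation, $\Gamma(1-b/\beta_0)$ is a strict contraction on $L^2$ and on $L^p$ for $p$ close to $2$. For such $p$ the last inequality is Sobolev's. □

We define $E'_b(g)$ in the same way with $b^T$ and backward pairs, and we put $\kappa:=1-2/p$. All statements about forward objects have backward counterparts, which we use without comment.

**Lemma 2.2.** *Let $D$ be the open unit cube, and let $\zeta\in C_c^\infty(D)$ have all derivatives of order $0,1,2$ bounded by $K$. If $\|X\|_{b,D}<\infty$, then $\zeta X=E_b(g)$ on $\mathbb T$ for some $g$ with $\|g\|_*\le CK\|X\|_{b,D}$.*

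*Proof.* In the stationary case let $\Pi$ be the orthogonal projection onto gradients. Take $g_1=(1-\Pi)(\zeta X)$ and $g_2=\Pi(b\zeta X)$. The bound follows from Fourier series.

In the parabolic case let $X=\nabla u$. The function
$$f:=\partial_t(\zeta u)-\operatorname{div}(b\zeta X)=\zeta(\partial_tu-\operatorname{div}bX)+u\,\partial_t\zeta-bX\cdot\nabla\zeta$$
lies in $L^2$ and has mean zero. Solve $\partial_t\phi-\Delta\phi=f$ on $\mathbb T$, so that $\|\nabla\phi\|_*\le C\|f\|$. Take $g=(\nabla\phi-u\nabla\zeta,\nabla\phi)$. Then $(\zeta X-g_1,b\zeta X-g_2)$ is a forward pair with potential $\zeta u-\phi$. Finally, $v=u\nabla\zeta$ satisfies
$$\|v\|_*\le C\big(\|v\|_{L^2H^1}+\|\partial_tv\|_{L^2H^{-1}}\big),$$
and the right-hand side is estimated with the equation for $u$. □

Both lemmas also hold on the torus made from $3D$, after decreasing $p$ if necessary. Together they give
$$\|X\|_{L^p(2D)}\le C\|X\|_{b,3D}.\tag{2.4}$$
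Now let $Q$ be any cube and $(X,bX)$ a forward pair on $3Q$. Scaling, (2.1), (2.4) and Hölder's inequality yield
$$\|X\|_F^2\le C\,(|F|/|Q|)^\kappa\,\|X\|_{3Q}^2\qquad(F\subseteq2Q\text{ measurable}).\tag{2.5}$$

The response of a medium is recorded by the bounded bilinear form
$$B_b(g,g'):=\int_{\mathbb T}\big(bE_b(g)-g_2\big)\cdot g_1'-E_b(g)\cdot g_2' .$$
Apply the second identity in (2.2) to the pairs defining $E_c(g)$ and $E_b'(g')$. This gives
$$\int(c-b)E_c(g)\cdot E'_b(g')=B_c(g,g')-\int\big(b^TE_b'(g')-g_2'\big)\cdot g_1-E_b'(g')\cdot g_2 .$$
Taking $c=b$ shows that the last integral is $B_b(g,g')$. Therefore
$$B_c(g,g')-B_b(g,g')=\int_{\mathbb T}(c-b)E_c(g)\cdot E_b'(g'),\tag{2.6}$$
and $B_b$ is symmetric in the symmetric case.

Suppose that $c=b$ outside a set $F$. For $X\in L^2(D)^d$ with $D\supseteq F$, define
$$T_{c,b}X:=X+W|_D,\qquad W:=E_c\big((0,-\mathbb 1_F(c-b)X)\big).$$
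Define $T'_{c,b}$ with the backward objects. Adding pairs shows that
$$E_c(g)=T_{c,b}E_b(g),\qquad \|T_{c,b}-1\|_{L(L^2(D))}\le C\|c-b\|_\infty .\tag{2.7}$$

Finally we recall the usual homogenized matrix of a cube $A$. Regard $A$ as a torus, and for $\xi\in\mathbb R^d$ put
$$V_A\xi:=E_b((\xi,0)),\qquad V_A'\xi:=E'_b((\xi,0)),\qquad \bar b_A\xi:=\langle bV_A\xi\rangle_A .$$
Then $\langle V_A\xi\rangle_A=\xi$ and $\|V_A\xi\|_A\le C|A|^{1/2}|\xi|$. By (2.2), $\bar b_A^T\xi=\langle b^TV'_A\xi\rangle_A$. In particular, $\bar b_A$ is symmetric in the symmetric case.

**Lemma 2.3.** *There is $t_0\in(0,1)$ with the following property. If $b$ takes values in $\mathsf M$ on a subset of $A$ of measure $\theta|A|$, where $0\le\theta\le1$, then $\bar b_A+\theta Z\in\mathsf M_0$ for all matrices $Z$ with $|Z|\le t_0$. In the symmetric case $Z$ is to be symmetric.*

*Proof.* Let $(\tilde\alpha,\tilde\beta)$ equal $(\alpha,\beta)$ on the subset and $(\alpha_0,\beta_0)$ elsewhere. Put $V=V_A\xi$. By (2.2), $\bar b_A\xi\cdot\xi=\langle bV\cdot V\rangle_A$. The Cauchy–Schwarz inequality gives
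$$|\xi|^2\le\langle\tilde\alpha^{-1}\rangle_A\,\bar b_A\xi\cdot\xi,\qquad |\bar b_A\xi|^2\le\langle\tilde\beta\rangle_A\,\bar b_A\xi\cdot\xi .$$
So $\bar b_A$ satisfies both inequalities defining $\mathsf M_0$ with a margin of $\theta|\xi|^2/C$. For $|Z|\le1$, adding $\theta Z$ changes their terms by at most $C\theta|Z||\xi|^2$. □

## 3 The Choice of a Scale

*defect of a pair · a quantitative div-curl lemma · orthogonality of scales*

For a pair $Y=(E,J)$ on a cube $A$ define the *defect*
$$\operatorname{def}_A(Y):=\sup\Big|\int_A(J-\langle J\rangle_A)\cdot E'-(E-\langle E\rangle_A)\cdot J'\Big| .$$
The supremum is over all pairs $(E',J')$ on $A$ of the opposite direction with $\|(E',J')\|_A\le1$.

**Lemma 3.1.** *For every $\eta>0$ there is $m_0\in\mathbb N$ with the following property. Let $(Y_i)_i$ be finitely many forward or backward pairs on a cube $Q$ such that*
$$\sum_i\|Y_i\|_F^2\le(|F|/|Q|)^\kappa\qquad(F\subseteq Q\text{ measurable}).$$
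*Then there is $j\le m_0$ such that $\sum_i\sum_A\operatorname{def}_A(Y_i)^2\le\eta^2$, where $A$ runs through the subcubes of level $j$.*

*Proof.* First let $A$ be the unit cube and $Y=(\nabla z,K)$ a forward pair, where $Y$ and $z$ have mean zero. We claim that for every $\lambda>0$ and all sufficiently large $k$, depending only on $\lambda$ and $d$,
$$\|z\|\le\lambda\|Y\|+k\|P_kY\|.\tag{3.1}$$
Otherwise there is a sequence of counterexamples with $k\to\infty$ and $\|Y_k\|=1$. By (2.1), the $z_k$ are precompact in $L^2$. Hence $P_kY_k\to0$, and so $Y_k\to0$ weakly. Every limit point of the $z_k$ is then constant, thus zero. This contradicts $\|z_k\|>\lambda$.

Let $\zeta\in C_c^\infty(A;[0,1])$ equal $1$ outside a boundary layer $A_\tau$ of measure at most $C\tau$, with derivatives up to order two bounded by $C\tau^{-2}$. Let $(\nabla w,J')$ be a backward pair of norm at most $1$, where $w$ has mean zero. Testing the identity $\partial_t(zw)=w\operatorname{div}K-z\operatorname{div}J'$ with $\zeta$ gives
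$$\int\zeta\,(K\cdot\nabla w-\nabla z\cdot J')=\int zw\,\partial_t\zeta+zJ'\cdot\nabla\zeta-K\cdot w\nabla\zeta .$$
By (2.1), $\|w\|\le C$ and $\|(1-P_k)(w\nabla\zeta)\|\le C\tau^{-2}2^{-k}$. With (3.1) we obtain
$$\operatorname{def}_A(Y)\le\|Y\|_{A_\tau}+C\tau^{-2}\big((\lambda+2^{-k})\|Y\|_A+k\|P_kY\|_A\big).$$
This inequality is scale invariant, and it holds for backward pairs as well.

Apply it to $Y_i-P_jY_i$ on every subcube of level $j$, then square and sum. The hypothesis controls the boundary layers, and we find
$$\sum_{i,A}\operatorname{def}_A(Y_i)^2\le C\tau^\kappa+C\tau^{-4}\Big(\lambda^2+4^{-k}+k^2\sum_i\|(P_{j+k}-P_j)Y_i\|_Q^2\Big).$$
The projections $P_{j+k}-P_j$ for $j=0,k,\dots,(L-1)k$ are mutually orthogonal. So for one of these $j$ the last sum is at most $1/L$. Choose $\tau$, $\lambda$, $k$ and $L$, in this order, and put $m_0:=Lk$. □

The number of levels needed here grows quickly as $\eta\to0$. We shall use the lemma for one fixed value of $\eta$ only.

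## 4 A Single Functional

*objectives · the trace norm $e_b$ · replacement without loss · the recursion · Theorem 4.2*

**Definition 4.1.** An *objective* consists of sources $g^1,\dots,g^N$ on $\mathbb T$ and a real matrix $(\Lambda_{\mu\mu'})$, which is symmetric in the symmetric case. For a coefficient $b$ put
$$\Phi(b):=\sum_{\mu,\mu'}\Lambda_{\mu\mu'}B_b(g^\mu,g^{\mu'}),\qquad \Sigma_b(y',y):=\sum_{\mu,\mu'}\Lambda_{\mu\mu'}\,E_b'(g^{\mu'})(y')\otimes E_b(g^\mu)(y).$$
For $D\subseteq\mathbb T$ let $e_b(D)$ be the trace norm of the operator on $L^2(D)^d$ with kernel $\Sigma_b$. That is,
$$e_b(D)=\inf\Big\{\sum_i\|X_i\|_D\|X_i'\|_D;\ \Sigma_b=\sum_iX_i'\otimes X_i\text{ on }D\times D\Big\}.$$
A cube $Q$ of side at most $1/4$ is *free* if all sources are constant on $3Q$. △

Subcubes of free cubes are free. The aim of this section is the following one-sided estimate.

**Theorem 4.2.** *There are $m\in\mathbb N$ and $C_0>0$ such that the following holds for every objective, every free cube $Q$ and every $k\in\mathbb N_0$. Let $b$ be a coefficient on $\mathbb T$ that takes values in $\mathsf M$ on $Q$. Then there is a coefficient $c$, equal to $b$ outside $Q$ and constant on the subcubes of level $km$, with*
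$$\Phi(c)\le\Phi(b)+C_02^{-k}e_b(3Q).$$

We need some preparations. The singular value decomposition gives a *balanced* representation $\Sigma_b=\sum_iX_i'\otimes X_i$ on $D\times D$, meaning that
$$\sum_i\|X_i\|_D^2=\sum_i\|X_i'\|_D^2=e_b(D),$$
where the $X_i$ lie in the span of the $E_b(g^\mu)$ and the $X_i'$ in the span of the $E_b'(g^\mu)$. If $D=3Q$ with $Q$ free, then $(X_i,bX_i)$ is a forward pair and $(X_i',b^TX_i')$ is a backward pair on $3Q$.

Let $c=b$ outside $Q$. By (2.6), (2.7) and bilinearity, every representation of $\Sigma_b$ on $3Q\times 3Q$ satisfies
$$\Phi(c)-\Phi(b)=\sum_i\int_Q(c-b)T_{c,b}X_i\cdot X_i',\qquad \Sigma_c=\sum_iT'_{c,b}X_i'\otimes T_{c,b}X_i .\tag{4.1}$$
Consequently
$$|\Phi(c)-\Phi(b)|\le C_0\,e_b(3Q),\qquad e_c(3Q)\le C\,e_b(3Q).\tag{4.2}$$

Next, let $\mathcal U$ be a family of subcubes of a free cube $Q$, all of the same positive level, with union $U$. The boxes $3R$ with $R\in\mathcal U$ lie in $2Q$ and overlap at most $3^{d+1}$ times. Restricting a balanced representation to them and using (2.5), we get
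$$\sum_{R\in\mathcal U}e_b(3R)\le C\,(|U|/|Q|)^\kappa\,e_b(3Q).\tag{4.3}$$
Restricting a balanced representation on a set $A$ gives in the same way
$$\sum_{R\in\mathcal U,\ 3R\subseteq A}e_b(3R)\le3^{d+1}e_b(A).\tag{4.4}$$

The next lemma says that if the trace norm does not decay on passing to small cubes, then $Q$ can be simplified with no loss at all.

**Lemma 4.3.** *For all $\epsilon,\theta\in(0,1)$ there is $m\in\mathbb N$ with the following property. Let $Q$ be free, let $b$ be a coefficient, and let $\mathcal U$ be a family of subcubes of level $m$ with union $U$. Assume that $b$ takes values in $\mathsf M$ on $U$, and that*
$$|U|\ge\theta|Q|,\qquad e_b(3R)\ge\epsilon\,\frac{|R|}{|Q|}\,e_b(3Q)\quad(R\in\mathcal U).$$
*Then there is a coefficient $c$, equal to $b$ outside $Q$ and constant on the subcubes of level $m$, with $\Phi(c)\le\Phi(b)$.*

*Proof.* If $e_b(3Q)=0$, any constant will do by (4.2). Otherwise we normalize $e_b(3Q)=1$ and fix a balanced representation on $3Q$.

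Let $\eta\in(0,1)$, to be chosen at the end. By (2.5), Lemma 3.1 applies to the pairs $(X_i,bX_i)$ and $(X_i',b^TX_i')$, divided by a constant. It gives a level $j\le m_0$ at which their squared defects sum to at most $C\eta^2$. Put $m:=m_0+m_1$, where $2(d+1)2^{-m_1}\le\eta$.

Below, $A$ runs through the subcubes of level $j$, and $P:=P_j$. Let $\bar b$ equal $\bar b_A$ on each $A$ and $b$ outside $Q$. It is a coefficient by Lemma 2.3. For a family of fields, we write $Z_i=O(\eta)$ if $\sum_i\|Z_i\|_Q^2\le C\eta^2$.

*Step 1: the fields are given by the cell problems.* On each $A$ put $r_i:=X_i-V_A(PX_i)$ and $r_i':=X_i'-V_A'(PX_i')$. We claim that
$$r_i=O(\eta),\qquad P(bX_i)-\bar bPX_i=O(\eta),\tag{4.5}$$
and likewise for the backward objects.

Let $G\in L^2(A)^d$. On the torus $A$ put $E':=E_b'((0,G))$ and $J':=b^TE'-G$. Then $(E',J')$ is a backward pair of norm at most $C\|G\|$, and $E'$ has mean zero. Applying (2.2) to the pair defining $V_A$, we find
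$$\int_Ar_i\cdot G=\int_Abr_i\cdot E'-r_i\cdot J'=\int_A\big(bX_i-P(bX_i)\big)\cdot E'-(X_i-PX_i)\cdot J'.$$
Thus $\|r_i\|_A\le C\operatorname{def}_A(X_i,bX_i)$. This proves the first claim. The second follows because $P(bX_i)-\bar bPX_i=P(br_i)$.

*Step 2: the fields in the medium $\bar b$ are nearly piecewise constant.* Put $\bar X_i:=T_{\bar b,b}X_i=X_i+W_i$ and $\bar X_i':=T'_{\bar b,b}X_i'$. We claim that
$$\bar X_i-PX_i=O(\eta),\qquad \bar X_i'-PX_i'=O(\eta).\tag{4.6}$$

Let $Z_i:=W_i+\mathbb 1_Q(X_i-PX_i)$, which equals $\bar X_i-PX_i$ on $Q$. For $G\in L^2(\mathbb T)^d$ put $E':=E'_{\bar b}((0,G))$ and $J':=\bar b^TE'-G$. Since $(W_i,\ \bar bW_i+\mathbb 1_Q(\bar b-b)X_i)$ is a forward pair on $\mathbb T$, (2.2) gives
$$\int_{\mathbb T}Z_i\cdot G=\int_{\mathbb T}\bar bZ_i\cdot E'-Z_i\cdot J'=\int_Q(bX_i-\bar bPX_i)\cdot E'-(X_i-PX_i)\cdot J'.$$
The restriction of $(E',J')$ to each $A$ is a backward pair. So the bound on the defects and (4.5) give $Z_i=O(\eta)$. The backward claim is proved in the same way.

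*Step 3: the change of $\Phi$.* By (4.1), (4.6) and the backward form of (4.5),
$$|\Phi(\bar b)-\Phi(b)|\le\Big|\sum_i\int_QPX_i\cdot\big(\bar b^TPX_i'-P(b^TX_i')\big)\Big|+C\eta\le C\eta .$$
Put
$$S_A:=\sum_i\langle X_i'\rangle_A\otimes\langle X_i\rangle_A .$$
This is the mean of $\Sigma_b$ over $A\times A$, so it is symmetric in the symmetric case.

Let $c$ be a coefficient that equals $b$ outside $Q$ and a constant $c_A$ on each $A$, with $|c_A-\bar b_A|\le t\le1$. Apply (4.1) to the media $\bar b$ and $c$ and the representation $\sum_i\bar X_i'\otimes\bar X_i$ of $\Sigma_{\bar b}$. With (2.7), (4.6) and the preceding estimate, this gives
$$\Phi(c)-\Phi(b)\le\sum_A|A|\,(c_A-\bar b_A):S_A+C(t^2+\eta).\tag{4.7}$$

*Step 4: the matrices $S_A$ are not small.* On $A\times A$ we have
$$\Sigma_b=\sum_iV_A'(PX_i')\otimes V_A(PX_i)+\sum_iV_A'(PX_i')\otimes r_i+\sum_ir_i'\otimes X_i .$$
The first sum is the image of $S_A$ under $V_A'\otimes V_A$, so its trace norm is at most $C|A||S_A|$. Let $\rho_A$ be the trace norm of the other two sums together. By (4.5), $\sum_A\rho_A\le C\eta$.

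Let $\theta_A:=|U\cap A|/|A|$. By the choice of $m_1$, the cubes $R\in\mathcal U$ with $3R\subseteq A$ have total measure at least $(\theta_A-\eta)|A|$. The hypothesis and (4.4) therefore give
$$\epsilon\,(\theta_A-\eta)\frac{|A|}{|Q|}\le3^{d+1}e_b(A)\le C|A||S_A|+C\rho_A .$$
Multiply by $\theta_A$ and sum over $A$. Since $\sum_A\theta_A^2|A|\ge\theta^2|Q|$, we obtain
$$\sum_A\theta_A|A||S_A|\ge\epsilon\theta^2/C-C\eta .\tag{4.8}$$

*Step 5: conclusion.* For $0<t\le t_0$ put
$$c_A:=\bar b_A-t\,\theta_A\,S_A/|S_A| ,$$
with $c_A:=\bar b_A$ if $S_A=0$. By Lemma 2.3, $c_A\in\mathsf M_0$. By (4.7) and (4.8),
$$\Phi(c)-\Phi(b)\le-t\epsilon\theta^2/C+C(t^2+\eta).$$
The right-hand side is negative if first $t$ and then $\eta$ are chosen small, depending only on $\epsilon$, $\theta$ and the fixed constants. Since $j\le m$, the coefficient $c$ is constant on the subcubes of level $m$. □

*Proof of Theorem 4.2.* We fix $\epsilon$ and $\theta$ below and take $m$ from Lemma 4.3. The proof is by induction on $k$. For $k=0$ take $c=\alpha$ on $Q$ and use (4.2).

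Assume the theorem for $k$. We treat the $M:=2^{mn}$ subcubes of $Q$ of level $m$ one at a time. At each stage let $\tilde b$ be the current coefficient and $\mathcal U$ the family of untreated subcubes. On these, $\tilde b=b$ takes values in $\mathsf M$. The rule is as follows.

1. If $\tilde b$ and $\mathcal U$ satisfy the assumptions of Lemma 4.3, apply that lemma and stop.
2. Otherwise choose $R\in\mathcal U$ for which $e_{\tilde b}(3R)$ is least. Apply the induction hypothesis to $R$, and remove $R$ from $\mathcal U$.

The process ends after at most $M$ steps. The final coefficient is constant on the subcubes of level $(k+1)m$. A step of the first kind does not increase $\Phi$. A step of the second kind increases it by at most $C_02^{-k}e_{\tilde b}(3R)$. It therefore suffices to show that the numbers $e_{\tilde b}(3R)$ arising in these steps sum to at most $\frac12e_b(3Q)$.

At every stage $\tilde b=b$ outside $Q$. Hence $e_{\tilde b}(3Q)\le Ce_b(3Q)$ by (4.2), however many steps have been made. Suppose that $r$ cubes are untreated before a step of the second kind. If $r\ge\theta M$, then the last assumption of Lemma 4.3 fails, so
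$$e_{\tilde b}(3R)\le C\epsilon M^{-1}e_b(3Q).$$
If $r<\theta M$, then (4.3) and the choice of $R$ give
$$e_{\tilde b}(3R)\le Cr^{-1}(r/M)^\kappa e_b(3Q).$$
Each value of $r$ occurs at most once. So the sum is at most $C(\epsilon+\theta^\kappa)e_b(3Q)$, with $C$ independent of $\epsilon$, $\theta$ and $m$. We choose $\epsilon$ and $\theta$ such that $C(\epsilon+\theta^\kappa)\le\frac12$. □

## 5 All Functionals at Once

*replacing the cells one by one · from the torus to the whole space · proof of Theorem 1.3*

**Theorem 5.1.** *There are $C,\gamma_0>0$ with the following property. For every coefficient $a$ on $\mathbb T$ with values in $\mathsf M$ and every $h=2^{-j}$, there is a coefficient $a_h$, constant on the cubes of the $h$-grid, such that*
$$|B_{a_h}(g,g')-B_a(g,g')|\le Ch^{\gamma_0}\|g\|_*\|g'\|_*\quad\text{for all }g,g'.$$

*Proof.* Let $s\in\mathbb N$ and $H:=2^{-s}$. Consider the sources that are constant on the cubes of the $H$-grid. They form a space of dimension $N=2dH^{-n}$. Let $g^1,\dots,g^N$ be its orthonormal basis of normalized indicator fields. Put
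$$\mathbf B(b):=\big(B_b(g^\mu,g^{\mu'})\big)_{\mu,\mu'},\qquad w_b(F):=\sum_\mu\big(\|E_b(g^\mu)\|_F^2+\|E_b'(g^\mu)\|_F^2\big).$$
By Lemma 2.1 and Hölder's inequality,
$$w_b(F)\le CH^{-2n}|F|^\kappa .\tag{5.1}$$
If $c=b$ outside $F$, then (2.6) and (2.7) give
$$|\mathbf B(c)-\mathbf B(b)|\le Cw_b(F).\tag{5.2}$$
Moreover, the objective with these sources and a matrix $\Lambda$ satisfies $e_b(F)\le|\Lambda|\,w_b(F)$.

Fix an integer $q\ge1+2(2n+1)/\kappa$, and put $\ell:=H^q$ and $k:=(2n+1)s$. Starting from $b=a$, we treat the free cubes of the $\ell$-grid one at a time. At each stage choose an untreated free cube $Q$ for which $w:=w_b(3Q)$ is least. Apply Theorem 4.2 to $Q$, with the objective given by the current error
$$\Lambda:=\mathbf B(b)-\mathbf B(a).$$
This matrix is symmetric in the symmetric case. Let $c$ be the resulting coefficient. Since $\Phi(c)-\Phi(b)=\Lambda:(\mathbf B(c)-\mathbf B(b))$, the new error satisfies
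$$|\mathbf B(c)-\mathbf B(a)|^2\le|\Lambda|^2+C2^{-k}|\Lambda|\,w+Cw^2 .\tag{5.3}$$
We continue with $c$ in place of $b$.

If $r$ free cubes are untreated, then (5.1) and bounded overlap give $w\le CH^{-2n}r^{-1}(r\ell^n)^\kappa$. Summing over all steps, we obtain
$$\sum w\le CH^{-2n},\qquad\sum w^2\le CH^{-4n}\ell^{n\kappa}.$$
Let $\Delta$ be the largest norm of the error during the process. The initial error is zero, so (5.3) yields
$$\Delta^2\le C2^{-k}H^{-2n}\Delta+CH^{-4n}\ell^{n\kappa}.$$
Hence $\Delta\le CH^{-2n}(2^{-k}+\ell^{n\kappa/2})\le CH$.

The cubes that are not free have total measure at most $C\ell/H$. On them we replace the coefficient by $\alpha$. By (5.1) and (5.2), this changes $\mathbf B$ by at most $CH^{-2n}(\ell/H)^\kappa\le CH$.

The final coefficient $b$ is constant on the grid of width $\ell2^{-km}=H^{q_0}$, where $q_0:=q+(2n+1)m$, and $|\mathbf B(b)-\mathbf B(a)|\le CH$. The forms $B_a$ and $B_b$ are bounded on $L^2$. So (2.3) gives
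$$|B_b(g,g')-B_a(g,g')|\le CH\|g\|_*\|g'\|_* .$$
For $h=2^{-j}$ with $j\ge q_0$, take $s=\lfloor j/q_0\rfloor$. For smaller $j$ take $a_h=\alpha$. The theorem follows with $\gamma_0=1/q_0$. □

*Proof of Theorem 1.3.* On each cube $D$ of the unit grid, identified with $\mathbb T$, define $a_h$ by Theorem 5.1. Let $\zeta$ be a cut-off function for $D$ with boundary layer of measure at most $C\tau$, as in the proof of Lemma 3.1.

By Lemma 2.2, $\zeta X=E_{a_h}(g)$ and $\zeta Y=E'_a(g')$ for suitable sources. Hence (2.6) and Theorem 5.1 give
$$\Big|\int_D\zeta^2(a_h-a)X\cdot Y\Big|\le Ch^{\gamma_0}\tau^{-4}\|X\|_{a_h,D}\|Y\|'_{a,D}.$$
By (2.4) and Hölder's inequality,
$$\Big|\int_D(1-\zeta^2)(a_h-a)X\cdot Y\Big|\le C\tau^\kappa\|X\|_{a_h,3D}\|Y\|'_{a,3D}.$$
Take $\tau=h^{\gamma_0/5}$, sum over $D$, and use the Cauchy–Schwarz inequality. This proves the theorem with $\gamma=\kappa\gamma_0/5$. □

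## 6 Evolutionary Equations

*non-autonomous heat equation · wave equation · Maxwell's equations · proof of Theorem 1.4*

Write $\delta=\delta(a,b)$, and note that $\delta\le C$. Estimates for complex fields follow from those for their real and imaginary parts.

*Proof of Theorem 1.4.* (a) Multiplication by $e^{-\nu t}$ turns $\partial_t$ into $\partial_t+\nu$ on $L^2(\mathbb R^{1+d})$. Put
$$u:=(\partial_t+\nu+L_b)^{-1}f,\qquad v:=(-\partial_t+\nu+L_{a^T})^{-1}f'.$$
The energy estimate gives $\nu\|u\|+\|\nabla u\|\le C\|f\|$, so that $\|\nabla u\|_b\le C\|f\|$. Likewise $\|\nabla v\|_a'\le C\|f'\|$. The claim follows from the resolvent identity
$$\big\langle\big((\partial_t+\nu+L_a)^{-1}-(\partial_t+\nu+L_b)^{-1}\big)f,f'\big\rangle=\int(b-a)\nabla u\cdot\nabla v .$$

(b) Put $R_b:=(1+L_b)^{-1}$, $u:=R_bf$ and $v:=R_{a^T}f'$. Then
$$\langle(R_a-R_b)f,f'\rangle=\int_\Omega(b-a)\nabla u\cdot\nabla v .$$
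If $\Omega=\mathbb R^d$, this is at most $C\delta\|f\|\|f'\|$ in modulus.

For a bounded Lipschitz domain we use Gröger's theorem [13]: there is $\tilde p>2$, depending only on $\Omega,\alpha_0,\beta_0$, such that $\|\nabla R_bf\|_{L^{\tilde p}(\Omega)}\le C\|f\|$ for every coefficient $b$. Let $\zeta$ be a compactly supported Lipschitz cut-off with $|\nabla\zeta|\le1/\tau$ that equals $1$ outside a boundary layer of measure $C\tau$. Then $\|\zeta\nabla u\|_b\le C\tau^{-1}\|f\|$, and similarly for $v$. Hence
$$\|R_a-R_b\|\le C\big(\tau^{-2}\delta+\tau^{1-2/\tilde p}\big).$$
The choice $\tau=\delta^{1/3}$ gives $\|R_a-R_b\|\le C\delta^\sigma$ for some $\sigma\in(0,1]$.

For $-\lambda$ in both resolvent sets we have
$$(\lambda+L_a)^{-1}-(\lambda+L_b)^{-1}=\big(1+(1-\lambda)(\lambda+L_a)^{-1}\big)(R_a-R_b)\big(1+(1-\lambda)(\lambda+L_b)^{-1}\big).$$
The Fourier–Laplace transformation turns $\partial_t$ into multiplication by $z$ with $\operatorname{Re}z=\nu\ge1$; see [20, Section 1.1].

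For the heat equation take $\lambda=z$. Sectoriality gives $\|(z+L_b)^{-1}\|\le C/|z|$, so the two outer factors are bounded.

For the wave equation take $\lambda=z^2$. By self-adjointness and positivity, $\|(z^2+L_b)^{-1}\|\le1/|z|$. So the difference is bounded by $C\min\{|z|^2\delta^\sigma,|z|^{-1}\}\le C\delta^{\sigma/3}$.

(c) Let $S(z)$ and $\tilde S(z)$ be the Fourier–Laplace transformed solution operators for $(\varepsilon,\mu)$ and $(\tilde\varepsilon,\tilde\mu)$. For $\operatorname{Re}z\ge1$ their norms are at most $1/\alpha_0$. Let $F,F'$ be pairs of divergence-free fields, and put $(U_1,U_2):=\tilde S(z)F$ and $(U_1',U_2'):=S(z)^*F'$.

The equations give $\operatorname{div}\tilde\varepsilon U_1=\operatorname{div}\tilde\mu U_2=0$ and $\|\operatorname{curl}U_i\|\le C|z|\|F\|$. The same holds for the $U_i'$ with $\varepsilon,\mu,F'$. Therefore
$$|\langle(S(z)-\tilde S(z))F,F'\rangle|=|z|\,\Big|\int(\tilde\varepsilon-\varepsilon)U_1\cdot\overline{U_1'}+(\tilde\mu-\mu)U_2\cdot\overline{U_2'}\Big|\le C|z|^3\tilde\delta\,\|F\|\|F'\|,$$
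where $\tilde\delta:=\delta(\varepsilon,\tilde\varepsilon)+\delta(\mu,\tilde\mu)$. It remains to note that $|z|^{-1}\min\{|z|^3\tilde\delta,1\}\le\tilde\delta^{1/3}$. □

## 7 Comments

The compactness of $M(\alpha,\beta)$-valued coefficients under $G$- and $H$-convergence is due to Spagnolo [19] and to Murat and Tartar [17]. It implies that piecewise constant coefficients approximate all others uniformly in $a$, but it gives no rate. For evolutionary equations the qualitative theory has since become very general; see [8] for compactness and [7, 21] for the topologies involved.

Our distance is a quantitative form of these topologies. If $\pi$ is the projection onto gradients on the stationary torus, then
$$B_b\big((0,g),(0,g')\big)=-\langle(\pi b\pi^*)^{-1}\pi g,\pi g'\rangle .$$
Weak convergence of the corresponding operators on a bounded domain is the characterization of $G$-convergence in [20, Section 5.5].

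Algebraic rates in homogenization are known under structural assumptions, for instance periodicity [5] or stationarity with quantitative ergodicity [2, 3, 12]. For general coefficients, the customary upscaling by cell problems [10] suffers from resonance errors when the medium oscillates on the scale of the cells [14]. Standard finite elements may converge arbitrarily slowly [4]. The localized orthogonal decomposition of Målqvist and Peterseim [15] and related methods, surveyed in [1], achieve algebraic rates for all coefficients. They do so with problem-adapted basis functions rather than with a local coefficient.

The following works are closest to Theorem 1.3.

- Gallistl and Peterseim [11] compress such a method to a piecewise constant coefficient. Their error bound requires a homogenization criterion that is checked a posteriori.
- Owhadi and Zhang [18] upscale without separation of scales by means of harmonic coordinates, under a Cordes-type condition.
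- Desbrun, Donaldson and Owhadi [9] develop this approach in the plane by means of convex functions.

We know of no earlier result giving an algebraic rate for a local, uniformly elliptic effective coefficient that holds uniformly over all bounded measurable media.

Several ingredients of the proof are borrowed. Lemma 2.1 is Meyers' perturbation argument [16]. Lemma 3.1 and the first two steps of Lemma 4.3 are quantitative versions of the div-curl lemma and the corrector theorem of [17]. Selecting a scale by the pigeonhole principle is familiar from [3]. Steering a vector-valued error by one scalar inequality per step, as in (5.3), is the idea of Blackwell's approachability theorem [6]. The new element is the alternative behind Theorem 4.2, between decay of the trace norm and replacement without loss. It turns a fixed gain over a fixed number of scales into an algebraic rate.

Some questions remain open. Our exponent $\gamma$ is small, and Remark 1.5 shows only that it cannot exceed $1$ in general. The ellipticity bounds may be enlarged by as little as one wishes, but $\gamma$ depends on the enlargement, and we do not know whether an algebraic rate holds with $\mathsf M_0=\mathsf M$. In the parabolic case, $a_h$ need not be symmetric even if $a$ is. Material laws with memory, and hyperbolic equations with time-dependent coefficients, are not covered.
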